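\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\del}{\partial}

\begin{document}

\title{Efficient bridge trisections by a finger move}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambert-Cole and Meier proved that connected complex curves in $\CP^2$ and $\CP^1\times\CP^1$, multiples of a hyperplane section in a complete intersection, and fibers of the elliptic surfaces $E(n)$ admit efficient bridge trisections. They deduced that complete intersections and many cyclic branched covers have trisection genus equal to their second Betti number. We give a short proof of these results that uses no trisection diagrams or shadow diagrams. We write a curve in the form $w^m=s(z)$, place one branch point in each sector, and absorb all the other branch points by one finger move of the trisection.
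\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Gay and Kirby showed that every closed, oriented, smooth four-manifold $X$ has a \emph{trisection}, that is, a decomposition into three 1--handlebodies, called \emph{sectors}, that meet in pairs along handlebodies and all together along a closed surface~\cite{GK}. Meier and Zupan showed that every surface in $X$ can be moved into \emph{bridge position}, where it meets these pieces in trivial disks and trivial arcs~\cite{MZ}. Neither result bounds the complexity of the decomposition. Following Lambert-Cole and Meier~\cite{LM}, we single out the simplest possible outcomes:
\begin{enumerate}
\item a trisection is \emph{efficient} if each sector is a four-ball;
\item a bridge trisection is \emph{efficient} if, in addition, the surface meets each sector in a single disk.
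\end{enumerate}
An efficient trisection has genus $b_2(X)$, the least value that homology allows. Precise definitions are given in Section~\ref{sec:trisections}.

\subsection{Efficient decompositions of complex surfaces and curves}

The purpose of this paper is to give a simpler proof of the following two theorems, which are Theorems~1.1 and~1.3 of~\cite{LM}.

\begin{theorem}[Lambert-Cole--Meier]\label{thm:manifolds}
An efficient trisection exists for each of the following complex surfaces:
\begin{enumerate}
\item the $K3$ surface;
\item a smooth hypersurface $S_d\subset\CP^3$ of any degree $d$;
\item the Horikawa surfaces $H(n)$;
\item the elliptic surfaces $E(n)$;
\item any cyclic cover of $\CP^2$ or $\CP^1\times\CP^1$ branched along a smooth, connected complex curve;
\item a smooth complete intersection $S_\bd\subset\CP^{n+2}$ of any multidegree $\bd=(d_1,\dots,d_n)$.
\end{enumerate}
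\end{theorem}

\begin{theorem}[Lambert-Cole--Meier]\label{thm:curves}
An efficient bridge trisection exists for each of the following curves:
\begin{enumerate}
\item the smooth curve $\cC_d\subset\CP^2$ of any degree $d$;
\item the smooth, connected curve $\cC_{p,q}\subset\CP^1\times\CP^1$ of any bidegree $(p,q)$;
\item the smooth curve $\cH_m\subset S_\bd$ in the class of $m$ times a hyperplane section, for all $\bd$ and all $m\geq1$;
\item a generic fiber of $E(n)$.
\end{enumerate}
\end{theorem}

Negative and zero degrees are discussed in Remark~\ref{rmk:signs}.

\subsection{Earlier proofs}

The proof in~\cite{LM} has two parts. The first passes from curves to four-manifolds by cyclic branched covers, iterated in the case of complete intersections. That part is short, and we keep it. The second part, where the difficulty lies, constructs the efficient bridge trisections. It draws shadow diagrams with too many disks and then finds enough destabilizations in them. This is done three times, with different diagrams: for plane curves, for curves in $\CP^1\times\CP^1$, and for resolutions of parallel copies of a surface.

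Some cases have other proofs. Spreer and Tillmann treated $K3$ using triangulations~\cite{ST}. Zupan showed that the curves $xy^{d-1}+yz^{d-1}+zx^{d-1}=0$ are already in efficient bridge position, which gives Theorem~\ref{thm:curves}(1) and the hypersurfaces $S_d$~\cite{Zup}. Islambouli, Karimi, Lambert-Cole, and Meier proved the analogue of Theorem~\ref{thm:curves}(2) for a decomposition into four sectors~\cite{IKLM}. Isoshima obtained efficient trisections of $E(n)$ by destabilizing diagrams built from handle decompositions~\cite{Iso}. We know of no second proof for general complete intersections.

\subsection{Absorbing branch points}

We replace the three destabilization arguments by a single local statement, Theorem~\ref{thm:finger}. Up to isotopy, the curves in parts (1)--(3) of Theorem~\ref{thm:curves} have equations $w^m=s(z)$, where $z$ ranges over a base curve and $s$ has simple zeros and poles. Over a disk that contains exactly one zero or pole, such a curve is a trivial disk. So we cut the base into three disks and give each of them one branch point. We line up the other branch points on an edge between the second and third disks, and push a finger of the first sector along the curve through all of them. Each branch point contributes one trivial disk to the finger, and the finger joins these to the disk already in the first sector. Thus no extra disks appear, and there is nothing to destabilize. The elliptic fiber is handled separately, by writing it as the graph of a function.

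Several ingredients are borrowed. The lemma on branched covers, and the fact that the line and the conic have 1--bridge trisections, appear in~\cite{MZ}. Handing a tube about a strand to the opposite sector is the idea behind meridional stabilization in the same paper. Proposition~\ref{prop:multiple} is a form of the theorem on parallel copies in~\cite{LM}, with a different proof. Our trisection of $\CP^1\times\CP^1$ is an instance of a construction for surface bundles developed in~\cite{GK,CGP,Wil}, in the form given in~\cite[Section~3]{Mou}. Braided surfaces go back to Rudolph~\cite{Rud}; for braiding over a closed surface, see~\cite{Nak}. We prove all the statements about trisections that we use. Unlike~\cite{LM}, we do not produce diagrams for the resulting trisections.

\subsection*{Organization}

Section~\ref{sec:trisections} fixes definitions. Section~\ref{sec:braided} treats branched covers, proves Theorem~\ref{thm:finger}, and applies it to multiples of a curve. Sections~\ref{sec:CP2} and~\ref{sec:quadric} prove parts (1) and (2) of Theorem~\ref{thm:curves}. Section~\ref{sec:covers} proves Theorem~\ref{thm:manifolds}(3)--(5) and Theorem~\ref{thm:curves}(4). Section~\ref{sec:complete} proves the remaining statements, which concern complete intersections.

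%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trisections and bridge trisections}\label{sec:trisections}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we define efficiency and record a few elementary properties of trivial tangles.

We work smoothly and round corners as needed. We write $Y-W$ for the closure of the complement of $W$ in $Y$. If $(M,A)$ is a manifold pair and $Y\subset\del M$ is a compact submanifold of codimension zero, then gluing $(Y,Y\cap A)\times[0,1]$ to $(M,A)$ along $Y\times\{0\}$ is called \emph{attaching a collar}. This does not change the diffeomorphism type of the pair.

\begin{definition}
An \emph{efficient trisection} $\cT$ of a closed, oriented four-manifold $X$ is a decomposition $X=Z_1\cup Z_2\cup Z_3$ in which
\begin{enumerate}
\item each \emph{sector} $Z_i$ is a four-ball;
\item each \emph{wall} $H_{ij}=Z_i\cap Z_j$ is a three-dimensional handlebody; and
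\item the \emph{core} $\Sigma=Z_1\cap Z_2\cap Z_3$ is a closed surface, the common boundary of the walls.
\end{enumerate}
\end{definition}

Sector indices are read modulo three. If $\Sigma$ has genus $g$, then $\chi(X)=2+g$. Since $X$ is simply-connected by van Kampen's theorem, $g=b_2(X)$.

A \emph{bridge disk} for a properly embedded arc in a handlebody $H$ is an embedded disk bounded by that arc and an arc of $\del H$. A collection of properly embedded arcs is a \emph{trivial tangle} if its members have disjoint bridge disks. A properly embedded disk in a four-ball is \emph{trivial} if it is isotopic rel boundary into the three-sphere. Equivalently, the pair is diffeomorphic to $(D^2\times D^2,D^2\times\{0\})$. A boundary connected sum of trivial disk pairs is trivial.

\begin{definition}
A closed surface $K\subset X$ is in \emph{efficient bridge position} with respect to an efficient trisection if it is transverse to the walls and the core, meets each sector in one trivial disk, and meets each wall in a trivial tangle. We say that $K$ is \emph{efficient}, or admits an \emph{efficient bridge trisection}, if this holds for some efficient trisection of $X$.
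\end{definition}

Efficiency depends only on the diffeomorphism type of the pair $(X,K)$. The smooth members of a linear system on a complex surface form a connected family, so they are ambient isotopic. It therefore suffices to treat one smooth curve in each linear system.

By a \emph{braid} in $[0,1]\times A$, where $A$ is a surface, we mean a tangle transverse to the surfaces $\{t\}\times A$. A level-preserving diffeomorphism makes any braid vertical.

\begin{lemma}\label{lem:tangles}
\leavevmode
\begin{enumerate}
\item If $A$ is compact and connected and $\del A\neq\emptyset$, then every braid in $[0,1]\times A$ is a trivial tangle.
\item A trivial tangle remains trivial if a 1--handle is attached away from its strands, or if each strand is replaced by a braid in its tubular neighborhood.
\item If two trivial tangles in separate handlebodies are joined by a 1--handle whose core connects an endpoint of each, the resulting tangle is trivial.
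\item If $\tau_0$ is a trivial tangle in $H$, and the arcs of $\tau_1\subset H$ have disjoint bridge disks that miss $\tau_0$, then $\tau_0\cup\tau_1$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), make the braid vertical and use the disks $[0,1]\times\gamma$, for disjoint arcs $\gamma$ from the punctures to $\del A$. For (2), push the bridge disks off the feet of the handle, or straighten the braids and take parallel copies of the bridge disks. For (3), connect the two relevant bridge disks by a strip in the handle. For (4), shrink the arcs of $\tau_1$ along their bridge disks into small balls at points of $\del H$, and push the bridge disks of $\tau_0$ off these balls.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bridge trisecting branched coverings and braided surfaces}\label{sec:braided}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

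In this section, we develop the tools for the rest of the paper. Complex geometry enters only in the last subsection.

\subsection{Cyclic branched covers}

The following is a special case of~\cite[Proposition~13]{MZ}.

\begin{lemma}\label{lem:cover}
Let $K\subset X$ be in efficient bridge position, and let $\widetilde X\to X$ be a connected cyclic cover branched along $K$. Then the preimages of the sectors form an efficient trisection of $\widetilde X$, and the preimage of $K$ is in efficient bridge position.
\end{lemma}

\begin{proof}
Since $X$ is simply-connected and $K$ is connected, a meridian generates $H_1(X\setminus K)$, and hence generates the deck group. The cover of a sector pair $(D^2\times D^2,D^2\times\{0\})$ is therefore $(z,w)\mapsto(z,w^n)$, and its total space is again a trivial disk pair.

Cut a wall along disks that miss $K$ into balls, each containing one unknotted arc of $K$ or none. Each of these lifts to balls of the same kind, and the cutting disks lift to disks. The preimage of the wall is connected, because a point of $K$ has only one preimage. So it is a handlebody containing a trivial tangle, by Lemma~\ref{lem:tangles}(2).
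\end{proof}

\subsection{Cyclically braided surfaces}

\begin{definition}
Let $\pi\colon N\to P$ be a bundle of closed disks over a compact surface. A properly embedded surface $J\subset N$ that misses the boundaries of the fibers is \emph{cyclically braided} of degree $m$ if
\begin{enumerate}
\item $\pi|_J$ is an $m$--fold covering away from finitely many interior points of $P$, the \emph{branch values}; and
\item over each branch value there is exactly one point of $J$, and near it there are coordinates $(z,w)\in\mathbb C^2$ with $\pi(z,w)=z$ and $J=\{w^m=z\}$.
\end{enumerate}
When $m=1$, we take the set of branch values to be empty.
\end{definition}

\begin{lemma}\label{lem:disk}
Let $J\subset N$ be cyclically braided of degree $m$ over a disk $P$.
\begin{enumerate}
\item If there is no branch value, then $(N,J)\cong P\times(D^2,m\text{ points})$.
\item If there is exactly one branch value, or if $m=1$, then $J$ is a trivial disk in the four-ball $N$.
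\end{enumerate}
\end{lemma}

\begin{proof}
Away from the branch values, $(N,J)$ is a locally trivial bundle of pairs. This gives (1), and also (2) when $m=1$. If there is one branch value, it shows that $(N,J)$ is obtained by attaching collars to a small bidisk $\{|z|\leq\epsilon,\ |w|\leq\delta\}$ about the branch point, where $\epsilon<\delta^m$. The flow $(z,w)\mapsto(e^{mt}z,e^tw)$ preserves $\{w^m=z\}$ and is transverse to the boundary of the bidisk and to all round spheres about the origin. It identifies the pair with a small round neighborhood of a smooth point of $J$, which is a trivial disk pair.
\end{proof}

\subsection{The finger move}

Let $Q$ be a disk, cut by three radii into equal wedges $Q_1,Q_2,Q_3$. A \emph{box} for a trisection $\cT$ is a product neighborhood $V=Q\times\Delta$ of a disk $\{0\}\times\Delta\subset\Sigma$ such that $V\cap Z_i=Q_i\times\Delta$. We assume that this product structure extends slightly beyond $V$. If $Y$ is a sector or a wall, we write $Y^\circ=Y-V$. Note that $Y$ is obtained from $Y^\circ$ by attaching a collar.

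The next theorem says that a surface that is efficient outside a box may have any number of branch points inside it.

\begin{theorem}\label{thm:finger}
Let $V=Q\times\Delta$ be a box for an efficient trisection $\cT$ of $X$. Let $J\subset X$ be a closed surface, transverse to the walls and the core outside $V$, such that
\begin{enumerate}
\item $J\cap V$ is cyclically braided over $Q$;
\item $J$ meets each $Z_i^\circ$ in one trivial disk; and
\item $J$ meets each $H_{ij}^\circ$ in a trivial tangle.
\end{enumerate}
Then $J$ is in efficient bridge position after isotopies of $J$ and $\cT$ that are supported in an arbitrarily small neighborhood of $V$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[gray!25] (0,0) -- (120:2.6) arc (120:240:2.6) -- cycle;
\draw (0,0) circle (2.6);
\draw (120:2.6) -- (0,0) -- (240:2.6);
\draw (0,0) -- (2.6,0);
\draw[line width=2.5pt] (0,0) -- (1.8,0);
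\foreach \x in {0.85,1.8} {
  \draw[fill=gray!25] (\x,0) circle (0.22);
  \fill (\x,0) circle (1.3pt);
}
\node at (-1.4,0) {$Q_1$};
\node at (0.6,1.6) {$Q_2$};
\node at (0.6,-1.6) {$Q_3$};
\node at (0.85,0.5) {\small $E_1$};
\node at (1.8,0.5) {\small $E_2$};
\node at (0.32,-0.32) {\small $\ell_1$};
\node at (1.33,-0.32) {\small $\ell_2$};
\node at (2.3,-0.32) {\small $\ell_3$};
\end{tikzpicture}
\caption{The base of the box, for $k=2$. The first sector gains everything over the disks $E_j$, and a tube about one strand over each thick segment.}
\label{fig:finger}
\end{figure}

\begin{proof}
Let $m$ be the degree of $J\cap V$ and $k$ the number of branch values. Choose an isotopy of $Q$, fixed near $\del Q$, that moves the branch values into the interior of the radius $\ell=Q_2\cap Q_3$. Apply its product with the identity of $\Delta$ to $J$.

Let $E_1,\dots,E_k\subset Q$ be small disks centered at the branch values, numbered outward. They cut $\ell$ into segments $\ell_1,\dots,\ell_{k+1}$, also numbered outward; see Figure~\ref{fig:finger}. Call $W_j=E_j\times\Delta$ a \emph{bead}. Over each $\ell_j$, the surface $J$ is a braid with $m$ strands. For $j\leq k$, choose one of these strands, and let $T_j$ be a thin four-dimensional tube about it. Thus $T_j$ is a 1--handle that joins $W_j$ to $W_{j-1}$, or to $Z_1$ if $j=1$. It meets $J$ in a band, and $H_{23}$ cuts it in half lengthwise. Put $W=\bigcup_j(W_j\cup T_j)$ and
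\[
Z_1'=Z_1\cup W,\qquad Z_2'=Z_2-W,\qquad Z_3'=Z_3-W.
\]
The set $W$ is a thickening of $W\cap H_{23}$, which is a three-ball meeting $\Sigma$ in a disk. So the new decomposition is obtained from $\cT$ by an isotopy that pushes a finger of $Z_1$ into $H_{23}$. We check that $J$ is in efficient bridge position with respect to it.

\smallskip\noindent\emph{The sectors.}
There are no branch values in the disks $Q_1$, $Q_2-\bigcup E_j$, and $Q_3-\bigcup E_j$. By Lemma~\ref{lem:disk}(1), the parts of $(V,J\cap V)$ over these disks are collars attached to the pairs $(Z_i^\circ,J\cap Z_i^\circ)$. Hence $J$ meets each of $Z_1$, $Z_2-\bigcup W_j$, and $Z_3-\bigcup W_j$ in one trivial disk. Removing the half-tubes from the last two only removes collars, so $J\cap Z_2'$ and $J\cap Z_3'$ are trivial disks. By Lemma~\ref{lem:disk}(2), each bead meets $J$ in one trivial disk. The tubes exhibit $(Z_1',J\cap Z_1')$ as a boundary connected sum of $k+1$ trivial disk pairs, so it too is trivial.

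\smallskip\noindent\emph{The walls $H_{12}'$ and $H_{13}'$.}
The tangle $J\cap H_{12}$ is trivial, since it differs from $J\cap H_{12}^\circ$ by a collar. The half of $\del W_j$ that lies in $Z_2$ is a three-ball. Up to a collar that misses $J$, it is $(\del E_j\cap Q_2)\times\Delta$, and $J$ meets it in a braid. The wall $H_{12}'$ is obtained by joining $H_{12}$ and these $k$ balls in a chain. The joining 1--handles are halves of the lateral boundaries of the tubes, and each meets $J$ in its core. So $J\cap H_{12}'$ is trivial by Lemma~\ref{lem:tangles}(1) and~(3). The same argument applies to $H_{13}'$.

\smallskip\noindent\emph{The wall $H_{23}'$.}
We have
\[
H_{23}'=H_{23}^\circ\cup(\ell_{k+1}\times\Delta)\cup\bigcup_{j=1}^k\big((\ell_j\times\Delta)-T_j\big).
\]
The second term is a collar on the pair $(H_{23}^\circ,J\cap H_{23}^\circ)$, so the first two terms form a handlebody that meets $J$ in a trivial tangle $\tau_0$. For $j\leq k$, make the braid over $\ell_j$ vertical. The $j$--th remaining term then becomes $\ell_j\times A$, where the annulus $A$ is $\Delta$ with a small disk removed, and it contains $m-1$ vertical strands. It is attached only along $\ell_j\times\del\Delta$. As a three-manifold it is thus a collar attached away from $\tau_0$, and $\tau_0$ is still trivial in $H_{23}'$. The vertical strands have disjoint bridge disks $\ell_j\times\gamma$, where the arcs $\gamma\subset A$ run from the punctures to the inner boundary circle of $A$. These disks miss $\tau_0$. So $J\cap H_{23}'$ is trivial by Lemma~\ref{lem:tangles}(4).
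\end{proof}

\subsection{Multiples of a curve}

\begin{proposition}\label{prop:multiple}
Let $K$ be a smooth, efficient curve in a compact complex surface $X$, and let $m\geq2$. Suppose that $mK\cdot K\geq3$ and that some member of the linear system $|mK|$ is transverse to $K$. Then every smooth member of $|mK|$ is efficient.
\end{proposition}

\begin{proof}
We first find a model for the curve. Let $\sigma$ be a section of $L=\mathcal O(K)$ that defines $K$. Let $t$ be a section of $L^m$ whose restriction $s=t|_K$ has simple zeros; there are $mK\cdot K$ of them. For small $\delta>0$, the curve $\{\sigma^m=\delta^mt\}$ lies close to $K$. Since $\sigma$ vanishes transversely, we can smoothly identify a neighborhood of $K$ with a neighborhood of the zero section in $L|_K$, and $L$ with the pullback of $L|_K$, so that $\sigma$ becomes the fiber coordinate $w$. After replacing $w$ by $\delta w$, the equation of the curve is $w^m=t(z,\delta w)$, where $z\in K$. Its solutions stay in a fixed disk bundle $N\subset L|_K$. As $\delta\to0$, the equation converges smoothly on $N$ to $w^m=s(z)$, which cuts out its zero set transversely. So for small $\delta$ the curve is a smooth member of $|mK|$, and it is isotopic to
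\[
J=\{w^m=s(z)\}\subset N,
\]
where $\pi\colon N\to K$ is embedded as a tubular neighborhood of $K$. This surface is cyclically braided, and its branch values are the zeros of $s$.

Now choose a trisection for which $K$ is in efficient bridge position. By transversality and the uniqueness of tubular neighborhoods, we may assume that $N\cap Z_i=\pi^{-1}(K\cap Z_i)$ for each $i$. If $Q\subset K$ is a small disk about a point of $K\cap\Sigma$, then $V=\pi^{-1}(Q)$ is a box. The surface $K$ is connected and there are at least three branch values. So after an isotopy of $K$, lifted to $N$, there is one branch value in the interior of each disk $K\cap Z_i^\circ$, and all the others are in the interior of $Q$.

Since $K\cap Z_i^\circ$ is trivial, $Z_i^\circ$ is obtained from $\pi^{-1}(K\cap Z_i^\circ)$ by attaching a collar away from $J$. Hence $J\cap Z_i^\circ$ is a trivial disk by Lemma~\ref{lem:disk}(2). The tangle $J\cap H_{ij}^\circ$ is obtained from $K\cap H_{ij}^\circ$ by replacing each strand with a braid, so it is trivial by Lemma~\ref{lem:tangles}(2). Theorem~\ref{thm:finger} now applies.
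\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complex curves in $\CP^2$}\label{sec:CP2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we prove Theorem~\ref{thm:curves}(1). Give $\CP^2$ homogeneous coordinates $[w:x:y]$, and let $Z_1$, $Z_2$, and $Z_3$ be the sets on which $|w|$, $|x|$, and $|y|$, respectively, is the largest of the three. These are bidisks that meet in solid tori, and they form the standard efficient trisection of $\CP^2$.

\begin{lemma}\label{lem:conic}
The line and the conic are efficient.
\end{lemma}

\begin{proof}
Let $K$ be the line $2w=x$ or the conic $4w^2=xy$. On $K$ we have $|w|\leq\frac12\max(|x|,|y|)$, so $K$ misses $Z_1$. Setting $x=1$ or $y=1$, we see from Lemma~\ref{lem:disk}(2) that $K$ meets each of $Z_2$ and $Z_3$ in a trivial disk. It meets the solid torus $H_{23}=\{x=1,\ |y|=1,\ |w|\leq1\}$ in a circle $\gamma$ on the torus $|w|=\frac12$. The segments from $\gamma$ to $\Sigma$ that are radial in the $w$--coordinate form an embedded annulus $A$.

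Push a finger of $Z_1$ along one of these segments, just past its endpoint on $\gamma$. The finger meets $K$ in a small trivial disk, and it meets each of the new walls $H_{12}$ and $H_{13}$ in a small unknotted arc of $K$. The pairs $(Z_i,K\cap Z_i)$ for $i=2,3$ only lose collars. What remains of $\gamma$ is an arc in the new wall $H_{23}$, and what remains of $A$ is a bridge disk for it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}(1)]
Degrees one and two are Lemma~\ref{lem:conic}. For $d\geq3$, apply Proposition~\ref{prop:multiple} with $K$ a line and $m=d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complex curves in $\CP^1\times\CP^1$}\label{sec:quadric}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we prove Theorem~\ref{thm:curves}(2). We write $\CP^1\times\CP^1=B\times S$, with coordinate $z$ on the base $B$ and coordinate $w$ on the fiber $S$.

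\subsection{A trisection of the product}

Cut $B$ into three disks $B_1,B_2,B_3$ along a theta graph, with vertices $v,v'$ and edges $I_{ij}=B_i\cap B_j$. Choose disjoint disks $U_1,U_2,U_3\subset S$, and define
\begin{equation}\label{eq:sectors}
Z_i=\big(B_i\times(S-U_i)\big)\cup\big(B_{i+1}\times U_{i+1}\big).
\end{equation}

\begin{lemma}\label{lem:product}
The sets $Z_i$ form an efficient trisection of $B\times S$.
\end{lemma}

\begin{proof}
Each $Z_i$ is a union of two four-balls that meet in the three-ball $I_{i,i+1}\times U_{i+1}$. Intersecting term by term gives
\begin{equation}\label{eq:walls}
H_{i,i+1}=\big(I_{i,i+1}\times(S-U_i-U_{i+1})\big)\cup\big(B_{i+1}\times\del U_{i+1}\big)\cup\big(I_{i+2,i}\times U_{i+2}\big).
\end{equation}
The first term is a solid torus. The second is a collar attached along $I_{i,i+1}\times\del U_{i+1}$, and the third is a 1--handle attached along $\{v,v'\}\times U_{i+2}$. So each wall is a handlebody of genus two. Its boundary is the triple intersection, which consists of the two pairs of pants $\{v,v'\}\times(S-U_1-U_2-U_3)$ and the three annuli $I_{j,j+1}\times\del U_j$.
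\end{proof}

\subsection{Curves of arbitrary bidegree}

\begin{proof}[Proof of Theorem~\ref{thm:curves}(2)]
A smooth, connected curve has bidegree $(1,0)$, $(0,1)$, or $(p,q)$ with $p,q\geq1$. After exchanging the factors, we may assume that $p=1$ or that $p,q\geq2$. We use the smooth curve
\[
J=\{w^p=r(z)\},
\]
where $r$ is a rational function of degree $q$ with simple zeros and poles (a nonzero constant, if $q=0$). If $p\geq2$, the projection $J\to B$ has $2q\geq4$ branch values, namely the zeros and poles of $r$. At a zero, $J$ has the local form required of a cyclically braided surface, in the coordinates $(r,w)$. At a pole it has this form in the coordinates $(1/r,1/w)$. If $p=1$, there are no branch values, and the conditions on them below should be ignored.

We fit the trisection to the curve. Pick $u\in S\setminus\{0,\infty\}$ such that $r^{-1}(u^p)$ is finite. Choose a disk $Q\subset B$ that misses this set, with three branch values outside it and the others in its interior. By compactness, $J$ misses $Q\times U$ for a small disk $U\subset S\setminus\{0,\infty\}$ about $u$.

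Next pick interior points $u_1,u_2,u_3$ of $U$ with distinct $p$--th powers. The finite sets $R_i=r^{-1}(u_i^p)$ are disjoint from one another, from $Q$, and from the branch values. Finitely many points outside $Q$ can be moved to arbitrary distinct positions outside $Q$ by a diffeomorphism fixing $Q$. We can therefore choose the theta graph so that
\begin{enumerate}
\item it meets $Q$ in three radii from the vertex $v$;
\item each disk $B_i-Q$ contains exactly one branch value, in its interior; and
\item $B_i$ misses $R_i$.
\end{enumerate}
By (3), $J$ misses $B_i\times\{u_i\}$. Choose small disjoint disks $U_i$ about the $u_i$, in the interior of $U$, such that $J$ misses $B_i\times U_i$. Let $\cT$ be the trisection~\eqref{eq:sectors}.

The set $V=Q\times(S-U)$ is a box for $\cT$, and $J\cap V$ is cyclically braided. In the ball $(B_i-Q)\times(S-U_i)$, the curve $J$ is a trivial disk by Lemma~\ref{lem:disk}(2). We obtain $Z_i^\circ$ from this ball by attaching $Q_i\times(U-U_i)$ and $B_{i+1}\times U_{i+1}$, which are collars that miss $J$. So $J\cap Z_i^\circ$ is a trivial disk.

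Similarly, $J$ meets $(I_{i,i+1}-Q)\times(S-U_i-U_{i+1})$ in a braid. By~\eqref{eq:walls}, the rest of $H_{i,i+1}^\circ$ consists of collars and a 1--handle, all of which miss $J$. So $J\cap H_{i,i+1}^\circ$ is trivial by Lemma~\ref{lem:tangles}(1) and~(2). Theorem~\ref{thm:finger} now applies.
\end{proof}

\begin{remark}\label{rmk:signs}
In~\cite{LM}, the degrees in Theorem~\ref{thm:curves}(1) and~(2) are allowed to be arbitrary integers. Signs do not matter: one passes to negative degrees by reversing the orientation of the curve or by applying complex conjugation to a factor, and neither operation affects efficiency. The zero class contains no complex curve; if it is represented by an unknotted sphere, then a small round sphere in $Q\times(\text{a diameter of }\Delta)$, centered in any box, is in efficient bridge position. Finally, a smooth curve of bidegree $(p,0)$ or $(0,p)$ with $p\geq2$ is disconnected. An efficient surface is connected, so these curves have to be excluded from any version of the theorem.
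\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Branched covers of $\CP^2$ and $\CP^1\times\CP^1$}\label{sec:covers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we lift the bridge trisections constructed above and then locate the elliptic fiber.

\subsection{Elliptic surfaces and Horikawa surfaces}

We use the standard descriptions of these surfaces; see~\cite[Section~7.3]{GS}. The Horikawa surfaces $H(n)$ are the double covers of $B\times S$ branched along smooth curves of bidegree $(6,2k)$. The surface $E(n)$ is the double cover branched along a smooth curve of bidegree $(4,2n)$. Its elliptic fibration is the projection to $B$, whose generic fiber is the double cover of $S$ branched at four points. Smooth branch curves together with a transverse fiber form a connected family, so the pair consisting of $E(n)$ and a regular fiber does not depend on these choices, up to diffeomorphism.

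\begin{proof}[Proof of Theorem~\ref{thm:manifolds}(3)--(5)]
Part (5) follows from Theorem~\ref{thm:curves}(1) and~(2) and Lemma~\ref{lem:cover}. Parts (3) and (4) are special cases of part (5).
\end{proof}

\subsection{The elliptic fiber}

\begin{proof}[Proof of Theorem~\ref{thm:curves}(4)]
Carry out the construction of Section~\ref{sec:quadric} with $(p,q)=(4,2n)$, and let $\widetilde Z_i\subset E(n)$ be the sectors given by Lemma~\ref{lem:cover}. The isotopies of Theorem~\ref{thm:finger} are supported near $V$, so they change nothing over a small disk $Q'\subset B$ about the other vertex $v'$. Identify $Q'$ with the unit disk so that $v'=0$ and the sets $Q_i'=Q'\cap B_i$ are equal wedges.

The fiber $F$ over $v'$ is regular. Since $J$ misses $Q'\times U_j$ when $Q'$ is small, the preimage $\widetilde U_j\subset F$ of $U_j$ is a pair of disks. Trivialize the fibration over $Q'$ so that the preimage of $Q'\times U_j$ is $Q'\times\widetilde U_j$. Then
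\[
\widetilde Z_i\cap(Q'\times F)=\big(Q_i'\times(F-\widetilde U_i)\big)\cup\big(Q_{i+1}'\times\widetilde U_{i+1}\big).
\]

A torus is the union of three hexagons, with all three meeting at every vertex. (Color the hexagonal tiling of the plane properly with three colors, and divide by the color-preserving translations.) Decompose $F$ in this way as $F_1\cup F_2\cup F_3$, with $\widetilde U_j$ in the interior of $F_{j+1}$. Choose a smooth map $f\colon F\to\operatorname{int}Q'$, transverse to $0$ and to the three radii, with $f^{-1}(Q_i')=F_i$. Such a map can be defined first near the vertices, then near the edges, and then on the hexagons, because the open wedges are convex. The graph
\[
G=\{(f(x),x):x\in F\}
\]
is isotopic to the fiber, and $G\cap\widetilde Z_i$ is the part of $G$ over $F_i$.

Consider the segments $\{(tf(x),x):0\leq t\leq1\}$. Over the three edges of $F_i\cap F_j$, they sweep out disjoint bridge disks for the arcs of $G$ in the wall $\widetilde Z_i\cap\widetilde Z_j$. The hexagon $F_i$ misses $\widetilde U_i$ and $\widetilde U_{i+1}$, so $\{0\}\times F_i$ lies in $\widetilde Z_i\cap\widetilde Z_{i+1}\subset\del\widetilde Z_i$. Over $F_i$, the segments therefore sweep out a three-ball in $\widetilde Z_i$ between $G\cap\widetilde Z_i$ and a disk in $\del\widetilde Z_i$, namely the union of $\{0\}\times F_i$ and six bridge disks. So $G\cap\widetilde Z_i$ is a trivial disk, and $G$ is in efficient bridge position.
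\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complete intersections}\label{sec:complete}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we finish the proofs by the induction of~\cite{LM}, which alternates between taking a multiple of a curve and taking a branched cover.

Let $S_\bd\subset\CP^{n+2}$ be the transverse intersection of hypersurfaces of degrees $d_1,\dots,d_n$, and let $\cH_m$ be its transverse intersection with a hypersurface of degree $m$. The tuples of polynomials that satisfy these transversality conditions form a Zariski open subset of a vector space, which is connected. So the diffeomorphism type of $(S_\bd,\cH_m)$ depends only on $\bd$ and $m$. Since $S_\bd$ is simply-connected by the Lefschetz hyperplane theorem, every smooth curve homologous to $\cH_m$ is linearly equivalent, and hence isotopic, to it.

\begin{proof}[Proof of Theorem~\ref{thm:curves}(3)]
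We induct on $n$, treating all $m$ at once. For $n=0$ the surface is $\CP^2$, and the claim is Theorem~\ref{thm:curves}(1).

Suppose that the claim holds for $\bd$, and let $\bd'=(d_0,d_1,\dots,d_n)$. Let $h$ be a polynomial of degree $d_0$ that cuts out $\cH_{d_0}\subset S_\bd$. Adjoin a variable $t$ and the equation $t^{d_0}=h$ to the equations of $S_\bd$. The result is a smooth complete intersection $S_{\bd'}$. Forgetting $t$ exhibits it as the $d_0$--fold cyclic cover of $S_\bd$ branched along $\cH_{d_0}$, and the preimage of the branch curve is the hyperplane section $\cH_1=\{t=0\}$. By Lemma~\ref{lem:cover}, the curve $\cH_1\subset S_{\bd'}$ is efficient.

The self-intersection of $\cH_1$ is $e=d_0d_1\cdots d_n$. If $e=1$, then $S_{\bd'}$ is a plane, which we have already treated. Otherwise $me\geq4$ for all $m\geq2$. A general hypersurface of degree $m$ is transverse to $\cH_1$, so $\cH_m$ is efficient by Proposition~\ref{prop:multiple}.
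\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifolds}(1), (2), and (6)]
By Theorem~\ref{thm:curves}(3), every $S_\bd$ contains an efficient curve, and so has an efficient trisection. The hypersurfaces $S_d$ are the case $n=1$, and $K3$ is the quartic $S_4$.
\end{proof}

\begin{thebibliography}{IKLM}

\bibitem[CGP]{CGP}
N.~A. Castro, D.~T. Gay, and J.~Pinz\'on-Caicedo, \emph{Diagrams for relative trisections}, Pacific J. Math. \textbf{294} (2018), 275--305.

\bibitem[GK]{GK}
D.~Gay and R.~Kirby, \emph{Trisecting 4--manifolds}, Geom. Topol. \textbf{20} (2016), 3097--3132.

\bibitem[GS]{GS}
R.~E. Gompf and A.~I. Stipsicz, \emph{4--manifolds and Kirby calculus}, Graduate Studies in Mathematics, vol.~20, American Mathematical Society, 1999.

\bibitem[IKLM]{IKLM}
G.~Islambouli, H.~Karimi, P.~Lambert-Cole, and J.~Meier, \emph{Toric multisections and curves in rational surfaces}, arXiv:2206.04161.

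\bibitem[Iso]{Iso}
T.~Isoshima, \emph{Minimal genus trisection diagrams of the elliptic surfaces $E(n)$ via handle diagrams}, arXiv:2606.02159.

\bibitem[LM]{LM}
P.~Lambert-Cole and J.~Meier, \emph{Bridge trisections in rational surfaces}, J. Topol. Anal. \textbf{14} (2022), 655--708. Theorem numbers refer to the October 2018 version, arXiv:1810.10450.

\bibitem[MZ]{MZ}
J.~Meier and A.~Zupan, \emph{Bridge trisections of knotted surfaces in 4--manifolds}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018), 10880--10886.

\bibitem[Mou]{Mou}
D.~Moussard, \emph{Multisections of surface bundles and bundles over $S^1$}, arXiv:2305.05619.

\bibitem[Nak]{Nak}
I.~Nakamura, \emph{Satellites of an oriented surface link and their local moves}, arXiv:1305.4437.

\bibitem[Rud]{Rud}
L.~Rudolph, \emph{Braided surfaces and Seifert ribbons for closed braids}, Comment. Math. Helv. \textbf{58} (1983), 1--37.

\bibitem[ST]{ST}
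J.~Spreer and S.~Tillmann, \emph{The trisection genus of standard simply connected PL 4--manifolds}, 34th International Symposium on Computational Geometry, LIPIcs, vol.~99, 2018.

\bibitem[Wil]{Wil}
M.~Williams, \emph{Trisections of flat surface bundles over surfaces}, Ph.D. thesis, University of Nebraska--Lincoln, 2020.

\bibitem[Zup]{Zup}
A.~Zupan, \emph{Hexagonal lattice diagrams for complex curves in $\CP^2$}, arXiv:2209.04274.

\end{thebibliography}

\end{document}
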